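\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\epsilon}

\newtheorem*{claim}{Claim}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{hyperref}

\begin{document}

\title[White's Compactness Theorem]{A Simple Proof of White's Compactness Theorem for Embedded Minimal Surfaces with Locally Bounded Area and Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White proved a compactness theorem for embedded minimal surfaces of locally bounded area and genus, and showed that their non-flat blow-ups have ends parallel to the limit surface. We give a simpler proof. By applying the maximum principle to a quadratic function of the gradient, we bound the angle through which the tangent plane can turn between two concentric spheres. This one estimate yields both the smoothness of the limit and the direction of the ends.
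\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the following theorem of White \cite[Theorem~1.1]{white}:

\begin{theorem}\label{main}
On an open subset $\Omega$ of a $3$-manifold, let $g_i\to g$ be a smoothly convergent sequence of Riemannian metrics. Let $M_i$ be $g_i$-minimal surfaces, properly embedded in $\Omega$, whose areas and genera are locally bounded independently of~$i$. Then a subsequence converges to a smooth, properly embedded $g$-minimal surface $M$, and each component $\Sigma$ of $M$ is of one of two kinds:
\begin{enumerate}
\item $\Sigma$ has multiplicity one, and the convergence is smooth along all of $\Sigma$;
\item $\Sigma$ has multiplicity greater than one, the convergence is smooth off a discrete set, and $\Sigma$ is stable if it is two-sided.
\end{enumerate}

Assume in addition that $\Omega\subset\RR^3$, with $g$ still arbitrary, and that points $p_i\in M_i$ tend to $p\in M$. Then, along a further subsequence, either $\Tan(M_i,p_i)\to\Tan(M,p)$, or there are $\lambda_i\to\infty$ for which $\lambda_i(M_i-p_i)$ converges, smoothly and with multiplicity one, to a complete, properly embedded, non-flat minimal surface $M'\subset\RR^3$ that has finite total curvature and whose ends are parallel to $\Tan(M,p)$.
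\end{theorem}

As in \cite{white}, $M'$ is minimal for the constant metric $g(p)$, and the statement about its ends means that $\Tan(M',x)\to\Tan(M,p)$ as $|x|\to\infty$.

The first half of the theorem descends from work of Choi and Schoen \cite{choi-schoen}, Anderson \cite{anderson}, and White \cite{white-87}. The statement about the ends, which is needed in the construction of genus-$g$ helicoids \cite{htw}, is the main difficulty in \cite{white}. It is proved there by building foliations by $g_i$-minimal disks with the implicit function theorem, straightening them by diffeomorphisms, and using the leaves as barriers for graphical annuli. A double induction on multiplicity and total curvature then handles the intermediate scales. Buzano and Sharp \cite[\S4]{buzano-sharp} also use minimal foliations to control necks, for hypersurfaces of bounded index and area, and Ambrozio, Buzano, Carlotto, and Sharp \cite{abcs} prove that ends are parallel in the free boundary setting. Those two papers cover higher dimensions, whereas our method is two-dimensional.

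We replace the foliations by an inequality. Suppose that a minimal surface has slope at most $1$ in a small shell $a\le|x|\le b$, and that its tangent plane varies by at most $\delta$ on each boundary sphere. The Shell Lemma~\ref{shell} says that the tangent planes on the two spheres then differ by at most $C(\delta+b)$, however small $a$ may be. The proof is a short pointwise computation. It follows that any turning of the tangent plane between scales costs a fixed amount of total curvature. Since a turn can be cut into arbitrarily many smaller turns, none can occur.

The same lemma removes the singularities of the limit surface, so we do not need Gulliver's removable singularity theorem. Nor do we need the strong halfspace theorem or the general classification of complete stable surfaces. The results about minimal surfaces that we do assume are listed at the start of Section~\ref{main-section}.

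Much of the surrounding argument is not new. Section~\ref{main-section} follows the plan of \cite{white}, and the idea of finding concentrated curvature at a radius where the slope reaches a threshold comes from the last case of White's induction. The computation in the Shell Lemma is an instance of Bernstein's method of auxiliary functions. It exploits the classical fact that an elliptic equation in two variables controls one second derivative in terms of the other two; compare \cite[Chapters 12, 13, and 15]{gt}. For completeness, the appendix reproduces Ilmanen's bound on total curvature and the usual logarithmic cutoff arguments.

\section{The Main Theorems}\label{main-section}

Surfaces need not be connected. The second fundamental form $A$ and the total curvature
\[
   \TC(N)=\frac12\int_N|A|^2
\]
of a minimal surface $N$ are computed in the metric for which $N$ is minimal. In coordinates, balls and angles are Euclidean, and $\BB(r)=\BB(0,r)$. If $N$ is $g$-minimal, we give the dilated surface $N/r$ the ambient metric whose coefficients at $x$ are those of $g$ at $rx$. Thus dilation preserves minimality and total curvature.

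We use four standard facts. In them, $g_i\to g$ smoothly, and the $M_i$ are properly embedded $g_i$-minimal surfaces in $\Omega$ with locally uniformly bounded areas. In (a) and (b), the point $q$ ranges over a compact subset of a coordinate chart, and the positive constants $C$ and $\rho$ do not depend on $i$ or $q$.

\begin{enumerate}[(a)]
\item \emph{Monotonicity} \cite[\S17]{simon}. For $r\le\rho$, we have $\area(M_i\cap\BB(q,r))\le Cr^2$.

\item \emph{Convexity.} In $\BB(q,\rho)$, the function $|x-q|^2$ has positive definite Hessian for each of the metrics, so it has no local maximum on any minimal surface. In particular, if $r<\rho$ and $M_i$ meets $\BB(q,r)$, then $M_i$ meets $\partial\BB(q,r)$.

\item \emph{Concentration} \cite{choi-schoen,white-87,white-lectures}. There is a universal $\eps_0>0$ with the following property. If the total curvatures of the $M_i$ are locally uniformly bounded, then there are a subsequence and a closed discrete set $S\subset\Omega$, the \emph{concentration set}, such that
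\[
  \liminf_i\TC(M_i\cap W)\ge\eps_0\quad\text{for every open set $W$ that meets $S$},
\]
and such that the $M_i$ converge smoothly in $\Omega\setminus S$, with finite multiplicity, to a $g$-minimal surface properly embedded in $\Omega\setminus S$.

\item \emph{Allard's theorem} \cite[\S8]{allard}, \cite[\S24]{simon}. If, near a point, the $M_i$ converge as varifolds to a smooth surface with multiplicity one, then they converge smoothly near that point.
\end{enumerate}

Recall that in (c), $S$ consists of the atoms of mass at least $\eps_0$ of a weak limit of the curvature measures. Off $S$, the small total curvature estimate bounds $|A|$ locally, and limit sheets that touch must coincide by the strong maximum principle. Fact (c) makes no claim about the regularity of the limit at points of $S$.

The proofs below use the results of Section~\ref{shell-section} and the appendix, which do not depend on the theorems of this section.

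\begin{theorem}[Compactness Theorem]\label{compactness}
The first half of Theorem~\ref{main} holds. Moreover, the total curvatures of the $M_i$ are locally uniformly bounded, the subsequence converges to $M$ as sets and as varifolds, and the convergence is smooth off a concentration set $S\subset M$.
\end{theorem}

\begin{proof}
Theorem~\ref{ilmanen} bounds the total curvatures, so (c) provides a subsequence, a set $S$, and a limit surface $N\subset\Omega\setminus S$. Let $q\in S$. Then $N$ has finite total curvature near $q$, it satisfies $\area(N\cap\BB(q,r))\le Cr^2$ by (a), and it meets every small sphere about $q$ by (b). By Theorem~\ref{removal}, $M=N\cup S$ is a smooth, properly embedded minimal surface. The $M_i$ converge to $M$ as sets, and also as varifolds, because (a) prevents area from concentrating on $S$.

Let $\Sigma$ be a component of $M$. The multiplicity is constant on the connected set $\Sigma\setminus S$. If it is one, then (d) applies.

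Suppose that the multiplicity exceeds one and that $\Sigma$ is two-sided. Over any compact domain in $\Sigma\setminus S$, the nearby part of $M_i$ consists, for large $i$, of normal graphs ordered by height. The difference $\phi_i>0$ between the top and bottom heights solves a linear elliptic equation whose coefficients converge smoothly to those of the Jacobi equation of $\Sigma$. Normalize $\phi_i$ to be $1$ at a fixed point. The Harnack and Schauder estimates then yield a subsequential limit, which is a positive Jacobi field on $\Sigma\setminus S$. By Lemma~\ref{cutoff}, $\Sigma$ is stable.
\end{proof}

For the second half of Theorem~\ref{main}, translate $M_i$ and $g_i$ by $-p_i$, translate $M$ and $g$ by $-p$, make a linear change of coordinates, and restrict to a small ball. We may thus assume, here and in Section~\ref{proof-section}, that for some $\beta<\infty$,
\begin{equation}\label{normalize}
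  p_i=p=0,\qquad \text{$g(0)$ is the Euclidean metric},\qquad \TC(M_i)\le\beta.
\end{equation}
We write $T=\Tan(M,0)$.

\begin{theorem}[Blow-up Theorem]\label{blowup}
If $r_i\to0$, then a subsequence of $M_i/r_i$ converges, in the sense of Theorem~\ref{compactness} and with a finite concentration set, to a properly embedded (hence complete) minimal surface $M'\subset\RR^3$. This surface contains $0$, has finite total curvature, and satisfies $\area(M'\cap\BB(r))\le Cr^2$ for all $r$. Either the convergence is everywhere smooth with multiplicity one, or $M'$ is a union of parallel planes.
\end{theorem}

\begin{proof}
The dilated metrics converge smoothly to the Euclidean metric, and the bounds on genus, area ratios, and total curvature are unchanged. Apply the Compactness Theorem in larger and larger balls and take a diagonal subsequence. The concentration set has at most $\beta/\eps_0$ points. This proves all but the last sentence.

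If every component of $M'$ has multiplicity one, the convergence is smooth. Suppose that a component $\Sigma$ has higher multiplicity. Being properly embedded in $\RR^3$, it is two-sided. Hence it is stable, and so it is a plane by Lemma~\ref{cutoff}. On any other component, the distance to $\Sigma$ is a positive harmonic function, which is constant by the same lemma. Thus every component is a plane parallel to $\Sigma$.
\end{proof}

\begin{theorem}[No-Tilt Theorem]\label{notilt}
If the surface $M'$ in Theorem~\ref{blowup} is not a single plane of multiplicity one, then $\Tan(M',x)\to T$ as $|x|\to\infty$.
\end{theorem}

We postpone the proof to Section~\ref{proof-section}. The next theorem, with $\lambda_i=1/r_i$, completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{nonflat}
Suppose that $\Tan(M_i,0)\to P\ne T$. Then the radii $r_i\to0$ in Theorem~\ref{blowup} can be chosen so that $M'$ is not flat, its ends are parallel to $T$, and the convergence to $M'$ is smooth with multiplicity one.
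\end{theorem}

\begin{proof}
Since $P\ne T$, the origin lies in the concentration set of the $M_i$. By (a) and (c), the supremum of $|A|$ on $M_i\cap\BB(r)$ therefore tends to infinity for each $r>0$. So if $r_i$ is the least $r$ such that $|A|\ge1/r$ somewhere on $M_i\cap\overline{\BB(r)}$, then $r_i\to0$. Let $M'$ be a subsequential limit of $M_i/r_i$.

On $M_i/r_i$ we have $|A|\le1$ in the open unit ball. Hence the convergence is smooth near $0$, and $\Tan(M',0)=P$. We also have $|A|\ge1$ somewhere in the closed unit ball, so by (d), $M'$ is not a plane of multiplicity one. By the No-Tilt Theorem, the tangent planes of $M'$ tend to $T$ at infinity. As $T\ne P$, the surface $M'$ is not a union of parallel planes. It is therefore not flat, and by the Blow-up Theorem the convergence is smooth with multiplicity one.
\end{proof}

\section{The Shell Lemma}\label{shell-section}

We measure the distance between two planes through the origin by their angle $\angle(P,Q)\in[0,\pi/2]$. For a surface $N\subset\RR^3$, let
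\[
   G(N,r)=\{\Tan(N,x): x\in N,\ |x|=r\}.
\]

\begin{lemma}[Shell Lemma]\label{shell}
Let $\mathcal G$ be a family of Riemannian metrics on a closed ball about $0$ that is compact in the smooth topology. There are $\rho>0$ and $C_0<\infty$ for which the following holds. Let $g\in\mathcal G$, let $0<a<b\le\rho$, and let $N$ be a $g$-minimal surface properly embedded in a neighborhood of the shell $\{a\le|x|\le b\}$. Suppose that
\begin{enumerate}
\item in the shell, all tangent planes of $N$ are within $\pi/4$ of one fixed plane, and
\item $G(N,a)$ and $G(N,b)$ each have diameter at most $\delta$.
\end{enumerate}
Then
\[
   \angle(P,Q)\le C_0(\delta+b)\qquad\text{for all $P\in G(N,a)$ and $Q\in G(N,b)$}.
\]
\end{lemma}

\begin{proof}
We may enlarge $\mathcal G$ so that it is invariant under rotations, and take the fixed plane to be horizontal. Positive constants $c$ and $C$ will depend only on $\mathcal G$. We take $\rho$ small enough that the convexity property (b) holds in $\BB(2\rho)$.

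Let $U$ be the compact set $N\cap\{a\le|x|\le b\}$. Near each point of $U$, the surface is a graph $x_3=u(x_1,x_2)$. The gradient $Du$ is determined by the tangent plane, so it is a well-defined function on $U$, and $|Du|\le1$ there. For planes of slope at most $1$, the distance between the gradients lies between the angle and twice the angle.

Let $v$ and $w$ be the gradients of $P$ and $Q$. Rotate about the vertical axis so that $w-v=(2d,0)$ with $d\ge0$, and define functions $f$ and $h$ on $U$ by
\[
   (f,h)=Du-\tfrac12(v+w).
\]
Then $|f|,|h|\le2$, and
\begin{equation}\label{boundary}
  |f+d|,\ |h|\le2\delta\ \text{ where $|x|=a$},\qquad
  |f-d|,\ |h|\le2\delta\ \text{ where $|x|=b$}.
\end{equation}
Since $\angle(P,Q)\le2d$, it suffices to bound $d$, and we may assume that $d>2\delta$.

The function $f$ vanishes somewhere on $U$. Otherwise $\{f<0\}$ would be a nonempty, compact, relatively open subset of $U$ that misses the outer sphere. A point maximizing $|x|$ on that set would be a local maximum of $|x|$ on $N$, contrary to (b).

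We will choose positive constants $\mu$ and $\Lambda$, depending only on $\mathcal G$, so that
\[
   \Phi=\mu h^2-f^2+\Lambda(x_1^2+x_2^2)
\]
has no local maximum in the open shell. That will prove the lemma. Indeed, $\Phi\ge0$ at a zero of $f$, so \eqref{boundary} gives
\[
   0\le\max_U\Phi\le4\mu\delta^2-(d-2\delta)^2+\Lambda b^2,
\]
and hence $d\le2(1+\sqrt\mu)\,\delta+\sqrt\Lambda\,b$.

With $x=(x_1,x_2,u)$, the minimal surface equation has the form
\begin{equation}\label{mse}
   \gamma^{jk}(x,Du)\,u_{jk}=F(x,Du).
\end{equation}
Here $(\gamma^{jk})$ is the inverse of the induced metric, and $F$ collects the terms involving the Christoffel symbols of $g$. For $|\xi|\le1$, the functions $\gamma^{jk}(x,\xi)$ and $F(x,\xi)$ and their first derivatives are bounded by $C$, and $(\gamma^{jk})\ge cI$. Put
\[
   s=1+|D^2u|,\qquad
   L=\gamma^{jk}\partial_j\partial_k+\bigl(\gamma^{jk}_{\xi_m}u_{jk}-F_{\xi_m}\bigr)\partial_m.
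\]
The first order coefficients of $L$ are bounded by $Cs$. Differentiating \eqref{mse} gives
\[
   Lu_l=F_{x_l}+F_{x_3}u_l-\bigl(\gamma^{jk}_{x_l}+\gamma^{jk}_{x_3}u_l\bigr)u_{jk}
   \qquad(l=1,2),
\]
so $|Lf|,|Lh|\le Cs$. Now $Dh=(u_{12},u_{22})$, and \eqref{mse} can be solved for the remaining second derivative $u_{11}$. Therefore $s^2\le C(1+|Dh|^2)$. Using $L(h^2)=2\gamma^{jk}h_jh_k+2hLh$, the same identity for $f$, and $s\ge1$, we obtain
\[
   L(h^2)\ge cs^2-Cs,\qquad L(f^2)\le Cs^2,\qquad L(x_1^2+x_2^2)\ge c-Cbs.
\]
Fix $c$ and $C$ for which these three inequalities hold. Let $\mu=(C+1)/c$ and $\Lambda=(\mu+1)^2C^2/c$, and require that $\rho\le1/\Lambda$. Then
\[
   L\Phi\ge s^2-(\mu+1)Cs+(\mu+1)^2C^2>0.
\]
At a local maximum in the open shell we would have $L\Phi\le0$, so there is none.
\end{proof}

The following observation will also be used twice.

\begin{lemma}\label{flat}
Let $N$ be a properly embedded minimal surface with finite total curvature and with $\area(N\cap\BB(r))\le Cr^2$ for all $r$. Suppose that either
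\begin{enumerate}
\item the ambient space is $\BB(R)\setminus\{0\}$, with a metric that is smooth on $\BB(R)$, and $t_j\to0$; or
\item the ambient space is Euclidean $\RR^3$, and $t_j\to\infty$.
\end{enumerate}
Then a subsequence of $N/t_j$ converges smoothly in $\RR^3\setminus\{0\}$, with multiplicity, to a union of parallel planes.
\end{lemma}

\begin{proof}
On compact subsets of $\RR^3\setminus\{0\}$, the metrics converge to a constant metric, the areas of the $N/t_j$ are bounded, and their total curvatures tend to $0$. By (c), a subsequence converges smoothly to a properly embedded surface with $A=0$. Its components are planes or punctured planes, and they are parallel because they are disjoint.
\end{proof}

\section{Proof of the No-Tilt Theorem}\label{proof-section}

Recall the normalization \eqref{normalize}. We are given that $M_i/r_i\to M'$, where $M'$ is not a plane of multiplicity one. We pass to subsequences freely, and limits of dilates of the $M_i$ are taken in the sense of the Blow-up Theorem.

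Call a sequence of radii $a_i$ \emph{tilted} if $a_i\to0$, $a_i/r_i\to\infty$, and $M_i/a_i$ converges to a union of planes parallel to some $P\ne T$.

If the theorem fails, then a tilted sequence exists. For in that case there are points $x_j\in M'$ with $t_j=|x_j|\to\infty$ and $\Tan(M',x_j)\to P\ne T$. By Lemma~\ref{flat}, the surfaces $M'/t_j$ converge smoothly away from $0$ to a union of parallel planes, which must be parallel to $P$. Now let $a_i=t_{j(i)}r_i$, where $j(i)\to\infty$ so slowly that $a_i\to0$ and the sets $M_i/a_i$ have the same limit as the sets $M'/t_j$.

\begin{claim}
If $a_i$ is tilted, then there is a tilted sequence $b_i$ such that $b_i/a_i\to\infty$ and the concentration set of $M_i/b_i$ meets the unit sphere.
\end{claim}

\begin{proof}[Proof of the claim]
Let $P\ne T$ be the plane associated with $a_i$. After multiplying the $a_i$ by a constant, we may assume that the finite concentration set of $M_i/a_i$ lies in $\BB(1)$. Put
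\[
   \theta=\tfrac13\angle(P,T)\in(0,\pi/6],
\]
and let $b_i$ be the least radius $r\ge a_i$ for which $G(M_i,r)$ contains a plane making an angle of at least $\theta$ with $P$.

Arbitrarily near the origin there are points of $M\setminus\{0\}$ at which the convergence $M_i\to M$ is smooth and the tangent plane is close to $T$. Hence $b_i$ exists for large $i$, and $b_i\to0$. On the other hand, $M_i/a_i$ converges smoothly on compact subsets of $\{|x|\ge1\}$ to planes parallel to $P$. Hence $b_i/a_i\to\infty$, and the sets $G(M_i,a_i)$, which are nonempty by (b), shrink to $P$.

Let $M^*$ be the limit of $M_i/b_i$. If the convergence were smooth with multiplicity one, then, since $0\in M_i$ and $b_i/r_i\to\infty$, the surfaces
\[
   M_i/r_i=(b_i/r_i)(M_i/b_i)
\]
would converge to a plane of multiplicity one, contrary to hypothesis. So by the Blow-up Theorem, $M^*$ is a union of planes parallel to some $Q$, one of which contains~$0$. Choose a point of $M^*$ with $0<|x|<1$ at which the convergence is smooth. The corresponding points of $M_i$ eventually satisfy $a_i<|x|<b_i$, so
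\[
   \angle(P,Q)\le\theta.
\]
In particular $Q\ne T$, and $b_i$ is tilted.

Suppose that the concentration set of $M_i/b_i$ missed the unit sphere. Then the sets $G(M_i,b_i)$ would shrink to $Q$. For large $i$, all tangent planes of $M_i$ in the closed shell $a_i\le|x|\le b_i$ would be within $\pi/4$ of $P$. The Shell Lemma, with $\delta\to0$ and $b_i\to0$, would give $P=Q$. This is impossible, because $G(M_i,b_i)$ contains a plane making an angle of at least $\theta$ with $P$.
\end{proof}

Starting from a tilted sequence and applying the claim $n$ times, we get sequences $b_i^1,\dots,b_i^n$ that tend to $0$ and satisfy $b_i^{k+1}/b_i^k\to\infty$. The $n$ shells
\[
   W_i^k=\{b_i^k/2<|x|<2b_i^k\}
\]
are disjoint for large $i$, and $\liminf_i\TC(M_i\cap W_i^k)\ge\eps_0$ for each $k$ by (c). Thus $n\eps_0\le\beta$ for every $n$, which is absurd. Hence no tilted sequence exists, and Theorem~\ref{notilt} is proved. \qed

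\section{Appendix}

The first result and its proof are Ilmanen's \cite[Theorem~3]{ilmanen}, \cite{ilmanen-lectures}, adapted to a general metric.

\begin{theorem}\label{ilmanen}
Under the hypotheses of Theorem~\ref{main}, the total curvatures of the $M_i$ are locally uniformly bounded.
\end{theorem}

\begin{proof}
Work in a chart containing $\overline{\BB(1)}$, and write $N=M_i$. In this proof all geometric quantities are Euclidean, and the constants do not depend on $i$. Passing between $g_i$ and the Euclidean metric changes area and $1+|A|$ by bounded factors, so it suffices to bound $\int_{N\cap\BB(1/2)}|A|^2$.

At a point of $N$, take the principal directions as horizontal axes. Then \eqref{mse} reads $\gamma^{11}\kappa_1+\gamma^{22}\kappa_2=F$. Squaring and dividing by $2\gamma^{11}\gamma^{22}$ gives $c|A|^2\le C-K$, where $K=\kappa_1\kappa_2$.

For almost every $r\in(0,1)$, the sphere $\partial\BB(r)$ is transverse to $N$, and $N_r=N\cap\overline{\BB(r)}$ is bounded by some number $n$ of smooth closed curves. Let $k$ be their curvature vector in $\RR^3$. A closed space curve has total curvature at least $2\pi$ (Fenchel's theorem), so $2\pi n\le\int_{\partial N_r}|k|$. Also $-\chi(N_r)\le2\genus(N_r)+n$. The Gauss--Bonnet theorem and the bounds on area and genus now give
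\begin{equation}\label{gb}
   c\int_{N_r}|A|^2\le C+2\int_{\partial N_r}|k|.
\end{equation}
The component of $k$ normal to $N$ has length at most $|A|$, and $k\cdot x=-1$. Splitting $x/r$ into its normal part and its conormal part $\nabla r$, where $r=|x|$, we find that $|k|\,|\nabla r|\le1/r+2|A|$.

Multiply \eqref{gb} by $4r(1-r^2)$ and integrate over $0<r<1$. With $\psi=1-|x|^2$, the coarea formula gives
\[
   c\int_{N_1}\psi^2|A|^2\le C+8\int_{N_1}\psi\,(1+2|A|)
   \le C'+\frac c2\int_{N_1}\psi^2|A|^2.
\]
Absorbing the last term finishes the proof.
\end{proof}

The next theorem is well known (see \cite{choi-schoen,white-87,white}); we deduce it from the Shell Lemma.

\begin{theorem}\label{removal}
Let $g$ be a smooth metric on $\BB(R)$, and let $N$ be a $g$-minimal surface properly embedded in $\BB(R)\setminus\{0\}$. Suppose that $0\in\overline N$, that $\TC(N)<\infty$, and that $\area(N\cap\BB(r))\le Cr^2$ for all $r$. Then $N\cup\{0\}$ is a smooth embedded minimal surface.
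\end{theorem}

\begin{proof}
For small $r$, the set $G(N,r)$ is nonempty by (b), and its diameter tends to $0$ with $r$ by Lemma~\ref{flat}. Choose $\delta<\pi/8$ and $b\le\rho$ so that $C_0(\delta+b)<\pi/8$ and $\diam G(N,r)\le\delta$ for all $r\le b$. Rotate so that $G(N,b)$ contains the horizontal plane.

All tangent planes of $N\cap\BB(b)$ make angles less than $\pi/8$ with the horizontal. If not, let $a<b$ be the largest radius at which an angle of at least $\pi/8$ occurs. In the shell $a\le|x|\le b$ the angles are at most $\pi/8+\delta<\pi/4$, and the Shell Lemma gives the contradiction $\pi/8\le C_0(\delta+b)$.

In particular, $N\cap\BB(b)$ is transverse to the vertical axis, so it meets the axis in a countable set. We can therefore choose a cylinder $Z=D\times(-\eta,\eta)$, centered at $0$ and with closure in $\BB(b)$, whose top and bottom miss $N$. Over the punctured disk $D\setminus\{0\}$, vertical projection of $N\cap Z$ is a proper local diffeomorphism, hence a finite covering. Its sheets are ordered by height, so they are the graphs of functions $u^1<\dots<u^m$ with $|Du^k|\le1$.

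Each $u^k$ extends to a Lipschitz function on $D$. The extension is a weak solution of the minimal surface equation in divergence form, since test functions can be cut off near $0$ with arbitrarily small error in $W^{1,1}$. Lipschitz weak solutions of smooth elliptic equations in divergence form are smooth \cite[Chapter~4]{lu}. By the strong maximum principle, the extended graphs are still disjoint. Their union is $(N\cup\{0\})\cap Z$, because the points off the axis are dense in that set.
\end{proof}

The last lemma is standard; compare \cite{fcs}.

\begin{lemma}\label{cutoff}
\leavevmode
\begin{enumerate}
\item A two-sided minimal surface $\Sigma$ is stable if it has a positive Jacobi field on the complement of a closed discrete set $S$.
\item Let $\Sigma$ be a connected, properly embedded minimal surface in Euclidean $\RR^3$ with $\area(\Sigma\cap\BB(r))\le Cr^2$ for all $r$. Then every positive harmonic function on $\Sigma$ is constant, and if $\Sigma$ is stable, it is a plane.
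\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi>0$ and $\Delta\phi+V\phi=0$. Multiplying by $\zeta^2/\phi$ and integrating by parts gives
\begin{equation}\label{identity}
   \int\bigl(|\nabla\zeta|^2-V\zeta^2\bigr)=\int|\nabla\zeta-\zeta\nabla\log\phi|^2
\end{equation}
for Lipschitz $\zeta$ with compact support in the domain of $\phi$. For $b\ge2a$, let $\zeta_{a,b}$ equal $1$ where $|x|\le a$, equal $0$ where $|x|\ge b$, and be affine in $\log|x|$ in between. On a surface whose area in $\BB(r)$ is at most $Cr^2$ for $r\le b$, summing over dyadic shells gives
\begin{equation}\label{log}
   \int|\nabla\zeta_{a,b}|^2\le\frac{C'}{\log(b/a)}.
\end{equation}

For the first assertion, \eqref{identity} gives the stability inequality for test functions supported off $S$. The support of an arbitrary test function contains finitely many points of $S$. In coordinates centered at each of them, multiply the function by $1-\zeta_{t^2,t}$. By \eqref{log}, the product converges to the original function in $H^1$ as $t\to0$, so the inequality persists.

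For the second, take $\zeta=\zeta_{t,t^2}$ and let $t\to\infty$. If $\phi$ is positive and harmonic, then \eqref{identity} gives $\int_{\Sigma\cap\BB(t)}|\nabla\log\phi|^2\le\int|\nabla\zeta|^2\to0$, so $\phi$ is constant. If $\Sigma$ is stable, then $\int_{\Sigma\cap\BB(t)}|A|^2\le\int|\nabla\zeta|^2\to0$, so $\Sigma$ is a plane.
\end{proof}

\end{document}
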